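\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{koro}{Corollary}
\newtheorem{theo}{Theorem}
\newcommand{\qed}{\hspace*{\fill}q.e.d.}
\newenvironment{proof}{\noindent{\em Proof:} }{\qed\medskip}
\newenvironment{proofof}[1]{\noindent{\em Proof of #1:} }{\qed\medskip}

\newcommand{\rz}{{\mathbb R}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-essential eigenvalues of expanding circle maps:\\ genericity and flexibility}
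\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Perron--Frobenius operator of a generic $C^2$ expanding circle map, acting on $C^1$ functions, has infinitely many eigenvalues outside its essential spectral radius. We also show that a $C^{1+s}$-small perturbation of a smooth map can change its Ruelle spectrum at will inside the essential spectral radius on $C^s$. The regularity is optimal in both results. In particular, a real-analytic map with derivative arbitrarily close to $2$ can have eigenvalues anywhere in the open unit disc.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $T$ be an expanding map of $S^1=\rz/\zz$, so that $\min|T'|>1$. Its Perron--Frobenius operator $P=\LL_0$ belongs to the family
\[
  \LL_sf(x)=\sum_{y:\,Ty=x}\frac{f(y)}{|T'(y)|^{1+s}},\qquad s\geq0 .
\]
Put $\rho_s=\rho_s(T)=\lim_n\|\LL_s^n1\|_\infty^{1/n}$. Then $\rho_0=1$ and $(\max|T'|)^{-s}\le\rho_s\le(\min|T'|)^{-s}$. If $s>0$ and $T$ is $C^{1+s}$, the essential spectral radius of $P$ on $C^s$ equals $\rho_s$ \cite{CI,GL}. We call an eigenvalue $\lambda\ne1$ with $|\lambda|>\rho_s$ \emph{non-essential on $C^s$}. If $T$ belongs to the set $\EE^\infty$ of smooth expanding maps, the generalized eigenfunctions of such an eigenvalue are smooth \cite{Ru89}. Letting $s\to\infty$ one obtains the \emph{Ruelle spectrum} $\Res(T)$, which we regard as a family of Jordan blocks. It consists of the simple eigenvalue $1$ and of eigenvalues with $0<|\lambda|<1$.

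Liverani had suggested that non-essential eigenvalues on $C^1$ might not exist. Keller and Rugh \cite{KR} found one: their map is real-analytic of degree two, its derivative exceeds $3/2$, and the eigenvalue has modulus greater than $0.75$. How common are such maps, and how large can the eigenvalue be for a given rate of expansion?

More examples are known by now. Slipantschuk, Bandtlow and Just \cite{SBJ,BJS} computed the Ruelle spectrum of Blaschke products. Every $\lambda$ with $0<|\lambda|<1$ occurs in their degree two family, but the corresponding map has minimal derivative $2/(1+|\lambda|)$, which tends to $1$ as $|\lambda|\to1$. Bandtlow and Naud \cite{BN} proved that a dense set of analytic maps has infinite Ruelle spectrum; their bounds concern eigenvalues near zero. A piecewise linear map with a non-trivial Jordan block is given in \cite{BKL}. J\'ez\'equel constructed horseshoes with prescribed resonances by choosing the weight of the transfer operator \cite{J20}. Recently he proved that Ruelle eigenvalues of expanding maps are generically simple, and studied their deformations \cite{J26}.

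Our first result is that the Keller--Rugh phenomenon is typical. Let $\EE^{1+s}$ be the closure of $\EE^\infty$ in the space of $C^{1+s}$ expanding maps. For integer $s$ this is the whole space.

\begin{theo}\label{theo:generic}
Let $s>0$.
\begin{enumerate}[a)]
\item For every $m\ge1$, the maps with at least $m$ non-essential eigenvalues on $C^s$ form an open and dense subset of $\EE^{1+s}$. In particular, real-analytic maps with this property are dense.
\item For a residual set of $T\in\EE^{1+s}$, the non-essential eigenvalues on $C^s$ accumulate at every point of the circle $|\lambda|=\rho_s(T)$.
\item Density fails in the $C^{1+s'}$ topology for every $s'>s$: a smooth map which is $C^{1+s'}$-close enough to $2x \bmod 1$ has no non-essential eigenvalue on $C^s$.
\end{enumerate}
\end{theo}

The setting of \cite{KR} is $s=1$. Small perturbations of $2x\bmod1$ are discarded there as a source of examples. This is justified in the $C^{2+\eps}$ topology, but by a) not in the $C^2$ topology.

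Our second result describes the spectra that occur near a given map. Call a family $\Lambda$ of Jordan blocks with non-zero eigenvalues \emph{admissible} if it is invariant under complex conjugation and has only finitely many blocks outside each disc centred at zero. Every Ruelle spectrum is admissible.

\begin{theo}\label{theo:flex}
Let $T\in\EE^\infty$ and $s\ge0$. Let $\Lambda$ be admissible and coincide with $\Res(T)$ in $\{|\lambda|\ge\rho_s(T)\}$. Then every $C^{1+s}$-neighbourhood of $T$ contains
\begin{enumerate}[a)]
\item for each $r>0$, a real-analytic map whose Ruelle spectrum coincides with $\Lambda$ in $\{|\lambda|\ge r\}$;
\item a $C^\infty$ map whose Ruelle spectrum is exactly $\Lambda$.
\end{enumerate}
\end{theo}

The radius $\rho_s(T)$ cannot be increased, because the eigenvalues beyond it are stable under $C^{1+s}$-small perturbations (Lemma~\ref{lemma:stable}). We do not decide which exact spectra can be prescribed on the critical circle itself when $s>0$. In b) one cannot ask for a real-analytic map in general, since the eigenvalues of such a map decay exponentially \cite{BN}. Taking $s=0$ and $Tx=2x\bmod1$ in a) we get

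\begin{koro}
Let $0<\eps<1$ and let $\Lambda$ be a finite subset of $\{\eps\le|\lambda|<1\}$, invariant under complex conjugation. There is a real-analytic circle map with $|T'-2|<\eps$ whose Ruelle eigenvalues of modulus at least $\eps$ are exactly $1$ and the points of $\Lambda$. They are simple and have real-analytic eigenfunctions. The essential spectral radius on $C^1$ is at most $1/(2-\eps)$.
\end{koro}

Thus the constants $3/2$ and $0.75$ of \cite{KR} can be replaced, simultaneously, by any numbers below $2$ and $1$. Both bounds are optimal for maps of degree two.

The proofs rest on a modification of $T$ along non-overlapping inverse branches, whose effect on $P$ can be computed exactly (Section~\ref{sec:surgery}). We use it in two ways. (1) With a few fixed branches it turns approximate eigenfunctions into exact ones. This gives Theorem~\ref{theo:generic}, and it lets us pass to analytic maps without moving the eigenvalues. (2) With many long branches it acts almost as an operator of finite rank depending polynomially on the spectral parameter. Weierstrass' primary factors then allow us to insert and remove eigenvalues, which gives Theorem~\ref{theo:flex}.

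\section{Keller and Liverani's result}
\label{sec:KL}

We denote by $d$ the number of preimages of a point and by $\sigma=\pm1$ the sign of $T'$. Maps are compared by means of their lifts. We use three standard facts \cite{Ba,Ru89}.

First, if $T'$ is H\"older continuous, there is a continuous $h>0$ with $\LL_sh=\rho_sh$, and $\rho_s^{-n}\LL_s^n\phi$ converges uniformly for every continuous $\phi$. If $T$ is smooth, so is $h$.

Second, smooth maps have bounded distortion. Write $\ell_n=1/|(T^n)'|$, and let $\tau$ be an inverse branch of $T^n$ on a fixed arc $D$. Then for $j\ge1$, uniformly in $n$ and $\tau$,
\begin{equation}\label{eq:dist}
 |(T^n)^{(j)}|\le C_j\ell_n^{-j},\quad |\ell_n^{(j)}|\le C_j\ell_n^{1-j},\quad
 |\tau^{(j)}|\le C_j|\tau D|,\quad |\tau'|\ge C^{-1}|\tau D| .
\end{equation}
In particular $\ell_n$ is uniformly Lipschitz. Hence there is $c>0$ such that $\ell_n(y)$ and $\ell_n(x)$ are within a factor $2$ of each other when $|x-y|\le c\,\ell_n(x)$.

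Third, if $T$ is real-analytic, the generalized eigenfunctions of $\Res(T)$ are real-analytic. Indeed, $P$ is compact on a space of holomorphic functions which is dense in every $C^k$; see \cite[Section 5]{KR} and \cite[Lemma A.1]{BT}.

\begin{lemma}\label{lemma:rho}
If $T'$ is H\"older continuous, then $\rho_s(\tilde T)\to\rho_s(T)$ as $\tilde T\to T$ in $C^1$. If $T$ is smooth, the difference is $O(\|\tilde T-T\|_{C^1})$.
\end{lemma}
\begin{proof}
The number $\rho_s(\tilde T)$ lies between the minimum and the maximum of $\tilde\LL_sh/h$. This function tends to $\rho_s(T)$ uniformly, and at the stated rate if $T$ and $h$ are smooth.
\end{proof}

The next lemma is the usual spectral stability of expanding maps \cite{BY,KL}, with the sharp radius.

\begin{lemma}\label{lemma:stable}
Let $s>0$ and let $T_j\to T$ in $C^{1+s}$. Let $\Omega$ be a disc or an annulus with closure in $\{|z|>\rho_s(T)\}$, and suppose that $P$ has no eigenvalue on $\partial\Omega$. Then for large $j$ the same is true of $P_j$, and the spectral projectors of $P_j$ and $P$ on $C^s$ associated with $\Omega$ have the same rank. The projectors converge in norm as operators from $C^s$ to $C^0$.
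\end{lemma}
\begin{proof}
Choose $\theta>\rho_s(T)$ with $\overline\Omega\subset\{|z|>\theta\}$. By Theorem 1 and Corollary 1 of \cite{KL}, the conclusion holds if the $P_j$ are uniformly bounded on $C^0$, if $\|P_j-P\|_{C^s\to C^0}\to0$, and if
\[
 \|P_j^nf\|_{C^s}\le C\theta^n\|f\|_{C^s}+C^n\|f\|_\infty\qquad(n\ge1)
\]
uniformly for large $j$. The first two conditions are clear. For the third, let $k=\lfloor s\rfloor$. The top order part of $(P^nf)^{(k)}$ is $\pm\LL_k^nf^{(k)}$. Estimating its H\"older quotients at small distances and interpolating the lower order terms gives
\[
 \|P^nf\|_{C^s}\le3\|\LL_s^n1\|_\infty\|f\|_{C^s}+C_n\|f\|_\infty ,
\]
with $C_n$ uniform near $T$. Fix $n$ such that $3\|\LL_s^n1\|_\infty<\theta^n$ for $T$, and hence for $T_j$ with $j$ large, and iterate.
\end{proof}

\section{Surgery}
\label{sec:surgery}

Let $T\in\EE^\infty$ and let $D$ be an open arc, possibly the complement of a point. A family of inverse branches $\tau_w:D\to D_w$ of iterates $T^{n_w}$, $n_w\geq1$, is \emph{non-overlapping} if the arcs $D_w$ are pairwise disjoint and
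\[
 T^jD_w\cap D_{w'}=\emptyset\qquad\text{for all $w,w'$ and }1\le j<n_w .
\]
Take a finite family of this kind and real functions $\beta_w\in C_c^\infty(D)$ with $|\beta_w'|<|\tau_w'|$. Then $\tilde\tau_w=\tau_w+\sigma^{n_w}\beta_w$ is again a diffeomorphism from $D$ onto $D_w$. Let $\psi$ be the diffeomorphism of $S^1$ which equals $\tilde\tau_w\circ\tau_w^{-1}$ on $D_w$ and the identity elsewhere. We define
\[
 \tilde T=T\circ\psi^{-1}.
\]
On $D_w$ we have $\psi-\id=\pm\beta_w\circ T^{n_w}$. By (\ref{eq:dist}) and interpolation it follows that, for real $t\ge1$,
\begin{equation}\label{eq:size}
 \|\tilde T-T\|_{C^t}\le C\max_w|D_w|^{-t}\|\beta_w\|_{C^{\lceil t\rceil}}
\end{equation}
whenever the right hand side is small. Here $C$ depends only on $T$, $D$ and $t$.

Put $\Delta_wf={\bf 1}_{D_w}(\psi'\cdot f\circ\psi-f)$ and $\Delta=\sum_w\Delta_w$. The Perron--Frobenius operator of $\tilde T$ is $\tilde P=P+P\Delta$. The function $\Delta_wf$ has mean zero, vanishes outside $D_w$, and depends only on $f|_{D_w}$. Therefore
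\begin{equation}\label{eq:nil}
 \Delta P^j\Delta_w=0\qquad(1\le j<n_w).
\end{equation}
The operator $E_w=P^{n_w}\Delta_w$ is given by
\begin{equation}\label{eq:E}
 E_wf=|\tilde\tau_w'|\,f\circ\tilde\tau_w-|\tau_w'|\,f\circ\tau_w
 =\beta_w'\,f\circ\tilde\tau_w+|\tau_w'|\,(f\circ\tilde\tau_w-f\circ\tau_w)
\end{equation}
on $D$, and $E_wf$ has compact support in $D$. In particular $E_w1=\beta_w'$.

\begin{lemma}\label{lemma:jump}
Let $\NN(z)=\sum_w\sum_{j=1}^{n_w-1}z^jP^j\Delta_w$. Then $1+\NN(z)$ has inverse $1-\NN(z)$, and
\[
 (1-z\tilde P)(1+\NN(z))=1-zP-\sum_wz^{n_w}E_w .
\]
\end{lemma}
\begin{proof}
By (\ref{eq:nil}) we have $\Delta\NN=0$ and $\NN^2=0$. The identity follows from the telescoping sum $(1-zP)\NN=zP\Delta-\sum_wz^{n_w}E_w$.
\end{proof}

\section{Smoothing}
\label{sec:smoothing}

It is convenient to work with primitives. Let $\hat PF(x)=\sigma\sum_{Ty=x}F(y)$, so that $(\hat PF)'=P(F')$. Operators act on rows of functions componentwise, and matrices act on the right. For related deformations of simple eigenvalues and their eigenfunctions, obtained by Nash--Moser theory, see \cite{J26}.

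\begin{lemma}\label{lemma:correct}
Let $T\in\EE^\infty$. Let $F_*$ be a row of $m$ real $C^1$ functions with linearly independent derivatives, and suppose that $\hat PF_*=F_*B_*$ for an invertible real matrix $B_*$. To each smooth real $F$ which is $C^1$-close to $F_*$ and each real $B$ close to $B_*$ one can associate a map $\tilde T\in\EE^\infty$ and a row $\tilde f$ of $m$ linearly independent smooth real functions of mean zero with
\[
 \tilde P\tilde f=\tilde fB .
\]
Both depend continuously on $(F,B)$ in the $C^\infty$ topology. If $\hat PF=FB$, then $\tilde T=T$ and $\tilde f=F'$.
\end{lemma}
\begin{proof}
Fix a non-periodic point $y$. The sets $T^{-L}y$ become dense as $L\to\infty$. So there are $L\ge1$ and $p_1,\dots,p_m\in T^{-L}y$ for which the matrix $\MM_*$ with rows $F_*'(p_i)$ is invertible. As $y$ is not periodic, $T^jp_i\ne p_{i'}$ for $j\ge1$. Hence, on a small arc $D\ni y$, the inverse branches $\tau_i$ of $T^L$ with $\tau_i(y)=p_i$ are non-overlapping. We also take $D$ so small that $F_*'$ is nearly constant on a neighbourhood of each $\overline{D_i}$.

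Let $0\le\chi_0\in C_c^\infty(D)$ be non-zero. For large $n_0$ the function $\hat P^{n_0}\chi_0$ has no zeros, and $\chi=\chi_0/(\hat P^{n_0}\chi_0)\circ T^{n_0}$ satisfies $\hat P^{n_0}\chi=1$. All these choices depend only on $T$ and $F_*$.

The error $G=FB-\hat PF$ is small in $C^1$. We move it into $D$ by setting
\begin{equation}\label{eq:sharp}
 G_1=\chi\cdot G\circ T^{n_0},\qquad
 F_1=F+\sum_{j=0}^{n_0-1}\hat P^jG_1\,B^{n_0-1-j}.
\end{equation}
Since $\hat P^{n_0}G_1=G$, we get $F_1B-\hat PF_1=G_1B^{n_0}$. Moreover $F_1$ is $C^1$-close to $F_*$.

Next, with $\tilde\tau_i=\tau_i+\sigma^L\beta_i$, we solve
\begin{equation}\label{eq:beta}
 \sigma^L\sum_{i=1}^m\bigl(F_1\circ\tilde\tau_i-F_1\circ\tau_i\bigr)=G_1B^{n_0+L-1}
\end{equation}
for the row $\beta=(\beta_1,\dots,\beta_m)$ at each point of $D$. The Jacobian of the left hand side with respect to $\beta$ is the matrix $\MM$ with rows $F_1'\circ\tilde\tau_i$. It stays close to $\MM_*$ for $\beta$ in a fixed small ball. So there is a unique solution in this ball, it is smooth, and $|\beta|\le C|G_1|$ pointwise. In particular $\beta\in C_c^\infty(D)$. Differentiating (\ref{eq:beta}) gives
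\[
 \beta'\MM=G_1'B^{n_0+L-1}-\sum_i|\tau_i'|\,(F_1'\circ\tilde\tau_i-F_1'\circ\tau_i).
\]
As $F_1'$ is uniformly close to the continuous function $F_*'$, we see that $\beta'$ is small too. Surgery with these $\beta_i$ therefore defines an expanding map $\tilde T$.

Put $f_1=F_1'$ and $\tilde f=f_1+\sum_{j=1}^{L-1}P^j\Delta f_1\,B^{-j}$. By (\ref{eq:nil}),
\[
 \tilde P\tilde f-\tilde fB=Pf_1-f_1B+\sum_iE_if_1\,B^{1-L}.
\]
This vanishes, since $Pf_1-f_1B=-G_1'B^{n_0}$ and since $\sum_iE_if_1$ is the derivative of (\ref{eq:beta}). The components of $\tilde f$ are independent because $\tilde f(p_i)=f_1(p_i)$. The remaining assertions are evident from the construction.
\end{proof}

Like \cite{KR}, we obtain analytic maps by convolution with a Gaussian. The lemma allows us to do so without moving the eigenvalues.

\begin{prop}\label{prop:analytic}
Let $T\in\EE^\infty$ and $r>0$. Every $C^\infty$-neighbourhood of $T$ contains a real-analytic map whose Ruelle spectrum coincides with $\Res(T)$ in $\{|\lambda|\ge r\}$.
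\end{prop}
\begin{proof}
Decreasing $r$, we may assume that $r<1$ and that no eigenvalue has modulus $r$. Let $f$ be a real basis of the sum of the generalized eigenspaces with $r<|\lambda|<1$. If this space is trivial, Lemma~\ref{lemma:stable} suffices. Otherwise write $Pf=fB_*$. The functions $f$ have mean zero, so they have primitives $F_*$ on $S^1$. Since $\sigma d-B_*$ is invertible, the constants of integration can be chosen so that $\hat PF_*=F_*B_*$.

For $B$ in a small closed ball around $B_*$, apply Lemma~\ref{lemma:correct} with $F=F_*$, and call the result $T_B,f_B$. Let $T_{B,\kappa}$ be obtained by convolving a lift of $T_B$ with the centred Gaussian of variance $\kappa\ge0$. It is real-analytic for $\kappa>0$, and it depends continuously on $(B,\kappa)$ in $C^\infty$.

We use Lemma~\ref{lemma:stable} with $s$ so large that $\rho_s(T)<r$. If the ball and $\kappa$ are small, then $T_{B,\kappa}$ has no eigenvalue of modulus $r$, and the spectral projection of $f_B$ is a real basis of its generalized eigenspaces with $r<|\lambda|<1$. The matrix $\Phi(B,\kappa)$ of $P_{B,\kappa}$ in this basis is continuous in $(B,\kappa)$, and $\Phi(B,0)=B$. For small $\kappa>0$ the map $B\mapsto B_*+B-\Phi(B,\kappa)$ thus sends the ball into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(B,\kappa)=B_*$.
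\end{proof}

\section{Proof of Theorem~\ref{theo:generic}}
\label{sec:generic}

Fix $T\in\EE^\infty$, $s>0$ and a non-real $\lambda$ with $|\lambda|=\rho_s$. Write $t=1+s=\nu+\alpha$ with $\nu$ an integer and $0\le\alpha<1$. The operator
\[
 RF=\frac{\sigma h}{\rho_s|T'|^{t}}\cdot(F/h)\circ T
\]
satisfies $\hat PR=1$. Its powers are $\lambda^nR^nF=\omega^n\,h\,\ell_n^t\cdot(F/h)\circ T^n$, where $\omega=\sigma\lambda/\rho_s$ has modulus one. From (\ref{eq:dist}) we get, uniformly in $n$,
\begin{equation}\label{eq:R}
 |(\lambda^nR^nF)^{(j)}|\le C_j\|F\|_{C^j}\,\ell_n^{t-j}\quad(j\ge0),\qquad
 \|\lambda^nR^nF\|_{C^t}\le C\|F\|_{C^t}.
\end{equation}
For the H\"older seminorm in the second bound, use $|T^nx-T^ny|\le2|x-y|/\ell_n(x)$ when $|x-y|\le c\,\ell_n(x)$, and the first bound with $j=\nu$ for the other pairs.

Summing the iterates of a right inverse is the classical way to produce eigenfunctions in the essential spectrum, compare \cite{CI}. On the critical circle we need the following refinement.

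\begin{lemma}\label{lemma:quasi}
There is a non-constant $F_*\in C^1$ with $\hat PF_*=\lambda F_*$ and with the following property. For every $\eps>0$ there is a smooth $F_0$ such that
\[
 \|F_0-F_*\|_{C^1}<\eps,\qquad\|(\lambda-\hat P)F_0\|_{C^t}<\eps .
\]
\end{lemma}
\begin{proof}
Take a smooth $U\ne0$ with $\hat PU=0$. Put $U_n=\lambda^nR^nU$ and $F_*=\sum_{n\ge0}U_n$. By (\ref{eq:R}) the series converges in $C^1$. Its partial sums $V_n=U_0+\dots+U_n$ satisfy
\[
 (\lambda-\hat P)V_n=\lambda U_n ,
\]
so $\hat PF_*=\lambda F_*$. As $F_*-\lambda RF_*=U$, we have $F_*\neq0$, and $F_*$ is not constant because $|\lambda|\ne d$.

Suppose first that $\alpha>0$. If $|x-y|\le c\,\ell_n(x)$, then $|U_n^{(\nu)}(x)-U_n^{(\nu)}(y)|\le C|x-y|\,\ell_n(x)^{\alpha-1}$. For the remaining $n$ this difference is at most $C(\ell_n(x)^\alpha+\ell_n(y)^\alpha)$. Both bounds sum geometrically to $C|x-y|^\alpha$, so the $V_n$ are bounded in $C^t$. The average $F_0=M^{-1}\sum_{n<M}V_n$ has $(\lambda-\hat P)F_0=\lambda V_{M-1}/M$, and it has the required properties for large $M$.

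Now suppose that $s$ is an integer. We must show that $(F_*,0)$ lies in the closure of $\{(F,(\lambda-\hat P)F):F\in C^\infty\}$ in $C^1\times C^{s+1}$. By the Hahn--Banach theorem it suffices to prove $\eta(F_*)=0$ whenever $\eta\in(C^1)^*$ and $\xi\in(C^{s+1})^*$ satisfy
\begin{equation}\label{eq:HB}
 \eta(F)=\xi((\lambda-\hat P)F)\qquad\text{for all smooth }F .
\end{equation}
Write $\xi(F)=\mu(F^{(s+1)})+c_0\int F$ with a complex measure $\mu$. We have $(\hat PF)^{(s+1)}=\sigma^s\LL_sF^{(s+1)}$ up to terms of order at most $s$. So (\ref{eq:HB}) gives, for $F$ of mean zero,
\[
 \bigl|\mu\bigl((\lambda-\sigma^s\LL_s)F^{(s+1)}\bigr)\bigr|\le C\|F\|_{C^s}\le C\|F^{(s+1)}\|_{L^1}.
\]
Hence the measure $(\lambda-\sigma^s\LL_s^*)\mu$ is absolutely continuous. The operator $\LL_s^*$ preserves both absolute continuity and singularity. So the singular part $\mu_0$ of $\mu$ satisfies $\LL_s^*\mu_0=\sigma^s\lambda\mu_0$. Then $(\sigma^s\lambda/\rho_s)^n\mu_0(\phi)=\mu_0(\rho_s^{-n}\LL_s^n\phi)$ converges for every continuous $\phi$. Since $\lambda$ is not real and $|\lambda|=\rho_s$, this forces $\mu_0=0$.

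Thus $\mu$ has an $L^1$ density. The functions $U_n^{(s+1)}$ are uniformly bounded and tend to zero as distributions, so $\xi(U_n)\to0$. By (\ref{eq:HB}), $\eta(F_*)=\lim\eta(V_n)=\lim\lambda\,\xi(U_n)=0$.
\end{proof}

\begin{prop}\label{prop:create}
Every $C^{1+s}$-neighbourhood of $T$ contains, for all large $N$, a smooth map $\tilde T$ which has the eigenvalue $\lambda_N=(1+1/N)\lambda$ and satisfies $|\rho_s(\tilde T)-\rho_s(T)|=o(1/N)$.
\end{prop}
\begin{proof}
We identify a complex function with the row of its real and imaginary parts, and a complex number with a real $2\times2$ matrix. Since $\lambda$ is not real, the real and imaginary parts of $F_*'$ are linearly independent. So Lemma~\ref{lemma:correct} applies to $F_*$ and $B_*=\lambda$.

Fix a small $\eps$ and take $F_0$ from Lemma~\ref{lemma:quasi}. Below, $C$ depends neither on $\eps$ nor on $N$. The symbol $O(\cdot)$ denotes a pointwise bound whose constant may depend on $\eps$ and on the order of differentiation, but not on $N$.

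The functions $\Gamma=(\lambda_N-\hat P)F_0$ are bounded in $C^\infty$, and $\|\Gamma\|_{C^t}<\eps$ for large $N$. We push this error to a fine scale by setting
\[
 F=F_0+\sum_{n=1}^N\lambda_N^{n-1}R^n\Gamma,\qquad\text{so that}\qquad
 G=(\lambda_N-\hat P)F=\lambda_N^NR^N\Gamma .
\]
Let $\ell=\ell_N$ and $\gamma=\frac12\min(s,1)$. As $(1+1/N)^N\le e$, the bounds (\ref{eq:R}) give $\|F-F_*\|_{C^1}\le C\eps$ and
\begin{equation}\label{eq:symbols}
\begin{gathered}
 \|G\|_{C^t}\le C\eps,\qquad |G^{(j)}|\le C\eps\,\ell^{t-j}\quad(j\le\nu),\\
 G^{(j)}=O(\ell^{t-j})\quad(j\ge0),\qquad F^{(j)}=O(\ell^{1+\gamma-j})\quad(j\ge2).
\end{gathered}
\end{equation}
Lemma~\ref{lemma:correct}, with $B=\lambda_N$, now yields a smooth map $\tilde T$ with the eigenvalue $\lambda_N$. It remains to estimate the solution $\beta$ of (\ref{eq:beta}).

The ratio $\ell\circ T/\ell$ is bounded above and below, and $\hat P^jG_1=\hat P^j\chi\cdot G\circ T^{n_0-j}$. Hence the functions $G_1$ and $F_1$ of (\ref{eq:sharp}) also satisfy (\ref{eq:symbols}), and $\beta=O(\ell^t)$. In particular, for large $N$, the function $\ell$ is comparable to $\ell(x)$ on the whole segment from $\tau_i(x)$ to $\tilde\tau_i(x)$. We claim that for $j\ge1$
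\begin{equation}\label{eq:betaj}
 \beta^{(j)}=G_1^{(j)}B^{n_0+L-1}\MM^{-1}+O(\ell^{t-j+\gamma}),\qquad\text{and hence}\qquad\beta^{(j)}=O(\ell^{t-j}).
\end{equation}
Argue by induction and differentiate (\ref{eq:beta}) $j$ times. Besides $\beta^{(j)}\MM$, the left hand side produces two kinds of terms.
\begin{itemize}
\item The difference $F_1^{(k)}\circ\tilde\tau_i-F_1^{(k)}\circ\tau_i$ with $1\le k\le j$, multiplied by derivatives of $\tau_i$. This is $O(\ell^{\gamma-k}\ell^t)$.
\item The function $F_1^{(k)}\circ\tilde\tau_i$ with $k\ge2$, multiplied by $k$ derivatives of $\tau_i$ or $\beta_i$ whose orders add up to $j$, at least one of them a derivative of $\beta_i$. A factor of order $l$ is $O(\ell^{1-l})$, and it is $O(\ell^{t-l})$ if it comes from $\beta_i$. So the term is $O(\ell^{1+\gamma-k}\ell^{t+k-1-j})$.
\end{itemize}
Both kinds are $O(\ell^{t-j+\gamma})$, which proves the claim.

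For large $N$ it follows that $|\beta^{(j)}|\le C\eps\,\ell^{t-j}$ for $j\le\nu$. If $\alpha=0$, this says that $\|\beta\|_{C^t}\le C\eps$. If $\alpha>0$, it bounds the H\"older quotient of $\beta^{(\nu)}$ by $C\eps$ for pairs with $|x-y|>c\,\ell(x)$. For the other pairs we use (\ref{eq:betaj}) with $j=\nu$ and $j=\nu+1$, together with $\MM'=O(\ell^{\gamma-1})$. They show that the remainder in (\ref{eq:betaj}) for $j=\nu$ has derivative $O(\ell^{\alpha-1+\gamma})$. Therefore
\[
 |\beta^{(\nu)}(x)-\beta^{(\nu)}(y)|\le C|G_1^{(\nu)}(x)-G_1^{(\nu)}(y)|+O(\ell^{\alpha-1+\gamma})|x-y|\le C\eps|x-y|^\alpha
\]
for large $N$. So $\|\beta\|_{C^t}\le C\eps$ in this case too.

The branches $\tau_i$ are fixed, so $\|\tilde T-T\|_{C^t}\le C\eps$. Moreover $\|\tilde T-T\|_{C^1}=O(\max\ell_N^{\,s})$ is exponentially small in $N$. Lemma~\ref{lemma:rho} finishes the proof.
\end{proof}

\begin{proofof}{Theorem~\ref{theo:generic}}
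For an open arc $A$ of the unit circle and $\delta>0$, let $O_{A,\delta}$ be the set of $T\in\EE^{1+s}$ which have an eigenvalue $\lambda\neq1$ on $C^s$ with $\lambda/|\lambda|\in A$ and $\rho_s(T)<|\lambda|<\rho_s(T)+\delta$. This set is open by Lemmas~\ref{lemma:rho} and~\ref{lemma:stable}. It is dense by Proposition~\ref{prop:create}.

The same two lemmas show that the set in a) is open. It is dense because it contains the intersection of the sets $O_{A,1}$ for $m$ disjoint arcs $A$. The real-analytic maps are dense in $\EE^{1+s}$, and hence in this open set. For b), intersect the $O_{A,\delta}$ over a countable basis of arcs and over $\delta=1,\frac12,\frac13,\dots$

For c), recall that the doubling map has Ruelle spectrum $\{1\}$, and choose $r$ with $2^{-s'}<r<2^{-s}$. By Lemma~\ref{lemma:stable}, a smooth map which is $C^{1+s'}$-close to it has no eigenvalue other than $1$ in $\{|\lambda|\ge r\}$. By Lemma~\ref{lemma:rho}, such a map has $\rho_s>r$.
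\end{proofof}

\section{Prescribing the spectrum in an annulus}
\label{sec:annulus}

Theorem~\ref{theo:flex} will follow by repeated use of the next statement. What matters is that the ratio $r/r_0$ does not depend on the eigenvalues involved.

\begin{prop}\label{prop:step}
Let $T$ be real-analytic with $1<a<|T'|<b$. Let $s\ge0$, $0<\delta<1$, and let $r_0,r>0$ satisfy
\[
 r_0\,b^{(1+s)\delta}<\rho_s(T),\qquad r_0\,a^{-\delta}<r<r_0 .
\]
Let $\Lambda$ be admissible and coincide with $\Res(T)$ in $\{|\lambda|\ge r_0\}$. Then every $C^{1+s}$-neighbourhood of $T$ contains a real-analytic map whose Ruelle spectrum coincides with $\Lambda$ in $\{|\lambda|\ge r\}$.
\end{prop}

We first choose the branches. Let $x_*$ be a fixed point of $T$, and identify $D=S^1\setminus\{x_*\}$ with $(0,1)$. Let $\tau_0,\dots,\tau_{d-1}:D\to D$ be the inverse branches of $T$. For a word $w=w_1\dots w_n$ put $\tau_w=\tau_{w_1}\circ\dots\circ\tau_{w_n}$. The words below form a marker code in the spirit of \cite{Gi}.

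\begin{lemma}\label{lemma:words}
There are $r_1>r_0$, points $p_1,p_2,\dots$ forming an infinite subset of $S^1$ and, for each $i$ and all large $n$, sets $W_{n,i}$ of words of length $n$ with the following properties.
\begin{enumerate}[a)]
\item The sets $W_{n,i}$ are disjoint, and their union is non-overlapping.
\item If $w\in W_{n,i}$, all points of $D_w$ are within distance $C_ia^{-\delta n}$ of $p_i$.
\item $Z_{n,i}:=\sum_{w\in W_{n,i}}|D_w|^{1+s}\ge C_i^{-1}r_1^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a large integer $q$ and put $u=\lfloor(1-\delta)n/q\rfloor$. Let $W_{n,i}$ consist of the words
\[
 0^q\,1^i\,0\,1^L\,(01v_1)\cdots(01v_u)\,0\,1^q ,
\]
where $v_1,\dots,v_u$ are arbitrary words of length $q-2$, and $L=\delta n+O(1)$ is chosen to make the total length $n$.

Each word contains $0^q$ only at its beginning and ends in $1$. So no proper non-empty suffix of one word is a prefix of a word of the family, or has one as a prefix. Reading a word from the left one finds $i$ and $L$, and the word ends at the next occurrence of $1^q$. So no word is a prefix of another. This proves a).

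Let $x_1\in[0,1]$ be the fixed point of $\tau_1$, and put $p_i=\tau_{0^q1^i0}(x_1)$. These points lie in the closures of pairwise disjoint arcs, so infinitely many of them are distinct. The closure of $D_{0^q1^i01^L}$ contains $p_i$ and $D_w$, and it has length at most $a^{-L}$. This proves b).

By (\ref{eq:dist}) and $\|\LL_s^{q-2}1\|_\infty\ge\rho_s^{q-2}$, we have $\sum_{v}\inf|\tau_{01v}'|^{1+s}\ge c_1\rho_s^q$, where $c_1\in(0,1]$ does not depend on $q$. At most $\delta n+q$ letters lie outside the $u$ blocks. Hence
\[
 Z_{n,i}\ge b^{-(1+s)(\delta n+q)}(c_1\rho_s^q)^{n/q}.
\]
So c) holds with $r_1=b^{-(1+s)\delta}c_1^{1/q}\rho_s$, and $r_1>r_0$ if $q$ is large.
\end{proof}

Next we isolate a finite-dimensional part of $P$. Fix an integer $k$ with $a^{-k}<r_0a^{-\delta}$. We work on the space $C_0^k$ of $C^k$ functions of mean zero. The operator $f\mapsto f-|T'|\,(Pf)\circ T/d$ projects onto the kernel of $P$ and preserves analyticity. So this kernel contains infinitely many independent real-analytic functions.

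Let $V\subset C^k_0$ be spanned by the generalized eigenfunctions with $r\le|\lambda|<1$ and by finitely many real, analytic elements of the kernel. We take at least one such element, and at least as many as $\Lambda$ has eigenvalues in $\{r\le|\lambda|<r_0\}$, counted with multiplicity. Put $m=\dim V$.

Let $x_{**}\ne x_*$ be another preimage of $x_*$. A non-zero element of $V$ is analytic, so it has finitely many zeros. We can therefore select $m$ of the points of Lemma~\ref{lemma:words}, different from $x_*$ and $x_{**}$ and relabelled $p_1,\dots,p_m$, such that
\[
 \ev f=(f(p_i))_{i=1}^m
\]
maps $V$ isomorphically onto $\cz^m$. Let $\iota:\cz^m\to V$ be the inverse, and let $B$ be the real matrix with $P\iota=\iota B$.

There is a real linear map $J:\cz^m\to C_c^\infty(D)\cap C_0^k$ with $PJ=P\iota$ and $\ev J=I$. To obtain it, subtract from $\iota e$ a cut-off of $\iota e$ near $x_*$, and add the function supported near $x_{**}$ which has the same image under $P$ as this cut-off. The operator $Q=P-\iota B\ev$ then satisfies
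\[
 Q\iota=QJ=0 .
\]
It induces the same operator as $P$ on $C_0^k/V$, so its spectral radius is smaller than $r$. Fix $r'<r$ larger than both this spectral radius and $r_0a^{-\delta}$.

To keep track of Jordan blocks we use an elementary form of the equivalence of operator functions \cite{GKL}. For a holomorphic operator function $A(z)$, consider the dimension of the space of solutions of $A(z)f(z)=O((z-z_0)^j)$, taken modulo $(z-z_0)^j$. Write $A_1\sim A_2$ on a disc if these dimensions agree for all $j$ and all $z_0\ne0$ in the disc. The dimensions are unchanged by invertible holomorphic factors on either side. Also $1-A_1A_2\sim1-A_2A_1$, by means of $f\mapsto A_2f$. For $A(z)=1-zP$ the dimension equals $\dim\ker(P-1/z_0)^j$.

Let $\KK_N$ be the set of polynomials $X(z)=\sum_{n\ge N}X_nz^n$ with real $m\times m$ matrix coefficients such that $\|X(z)\|\le1$ for $|z|\le1/r_0$.

\begin{lemma}\label{lemma:reduce}
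For large $N$ and $X\in\KK_N$ there are a map $T_X\in\EE^\infty$ and a matrix function $\Sigma_X$, holomorphic on $|z|\le1/r'$, such that on this disc
\[
 (1-zP_X)|_{C_0^k}\ \sim\ I-zB-X(z)-\Sigma_X(z).
\]
The function $\Sigma_X$ has real Taylor coefficients and is $O(z^N)$ at zero. For each $z$, the value $\Sigma_X(z)$ is continuous in $X$ on polynomials of bounded degree. As $N\to\infty$, both $\|T_X-T\|_{C^{1+s}}$ and $\sup_{|z|\le1/r'}\|\Sigma_X(z)\|$ tend to zero, uniformly in $X\in\KK_N$.
\end{lemma}
\begin{proof}
Constants in this proof do not depend on $N$, $X$ or $n$. Let $e_i$ be the standard basis of $\cz^m$. We define $T_X$ by surgery with
\[
 \beta_w(x)=\frac{|D_w|^{1+s}}{Z_{n,i}}\int_0^xJX_ne_i\qquad(w\in W_{n,i},\ N\le n\le\deg X,\ 1\le i\le m).
\]
These functions have compact support in $D$, because $JX_ne_i$ has compact support and mean zero. Cauchy's estimate gives $\|X_n\|\le r_0^n$. Hence, for every $j$,
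\begin{equation}\label{eq:betaw}
 \|\beta_w\|_{C^j}\le C_j|D_w|^{1+s}(r_0/r_1)^n,\qquad\sum_{w\in W_{n,i}}\|\beta_w\|_{C^j}\le C_jr_0^n .
\end{equation}
So the surgery is defined for large $N$, and $\|T_X-T\|_{C^{1+s}}\le C(r_0/r_1)^N$ by (\ref{eq:size}).

Since $\sum_{w\in W_{n,i}}E_w1=JX_ne_i$, we have
\[
 \sum_wz^{n_w}E_w=JX(z)\ev+S(z),
\]
where $S(z)=\sum_{n\ge N}z^nS_n$ and $S_nf=\sum_i\sum_{w\in W_{n,i}}E_w(f-f(p_i))$.

Let $w\in W_{n,i}$ and $g=f-f(p_i)$. The derivatives of $\tau_w$ and $\tilde\tau_w$ of orders $1$ to $k+1$ are bounded by $C|D_w|\le Ca^{-n}$. By Lemma~\ref{lemma:words} b) and the chain rule,
\[
 \|g\circ\tilde\tau_w\|_{C^k}\le Ca^{-\delta n}\|f\|_{C^k},\qquad
 \|g\circ\tilde\tau_w-g\circ\tau_w\|_{C^k}\le C(\|\beta_w\|_{C^k}+|D_w|^k)\|f\|_{C^k}.
\]
In the second bound, the terms containing $f^{(j)}$ with $j<k$ are estimated by the mean value theorem, and those containing $f^{(k)}$ carry the factor $(\tau_w')^k$ or $(\tilde\tau_w')^k$. Inserting these bounds in (\ref{eq:E}) gives
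\[
 \|E_wg\|_{C^k}\le C\bigl(a^{-\delta n}\|\beta_w\|_{C^{k+1}}+|D_w|^{k+1}\bigr)\|f\|_{C^k}.
\]
We sum over $w$, using (\ref{eq:betaw}) and $\sum_w|D_w|\le1$, and obtain $\|S_n\|\le C(r_0a^{-\delta})^n$ on $C_0^k$. So $S(z)\to0$ uniformly on $|z|\le1/r'$ as $N\to\infty$.

For large $N$, the operator $A(z)=1-zQ-S(z)$ therefore has a uniformly bounded inverse on this disc. By Lemma~\ref{lemma:jump},
\[
 1-zP_X\ \sim\ A-(z\iota B+JX)\ev\ \sim\ I-\ev A^{-1}(z\iota B+JX)=I-zY_1B-Y_2X .
\]
Here, because $Q\iota=QJ=0$,
\[
 Y_1=\ev A^{-1}\iota=I+\ev A^{-1}S\iota,\qquad Y_2=\ev A^{-1}J=I+\ev A^{-1}SJ .
\]
Both matrices are uniformly close to $I$ and equal to $I+O(z^N)$ at zero. Multiplying on the left by $Y_2^{-1}$ gives the stated equivalence, with
\[
 \Sigma_X=I-zB-Y_2^{-1}(I-zY_1B).
\]
Finally, for each $f\in C_0^k$ the function $S(z)f\in C_0^k$ depends continuously on $X$ when the degree is bounded. The Neumann series shows the same for $A(z)^{-1}f$, and hence for $\Sigma_X(z)$.
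\end{proof}

\begin{proofof}{Proposition~\ref{prop:step}}
Decompose $B=B_1\oplus B_2$ over $\rz$, where $B_1$ carries the eigenvalues of modulus at least $r_0$ and $B_2$ has spectral radius smaller than $r_0$. Let $B_2'$ be a real matrix of the same size as $B_2$ which consists of the blocks of $\Lambda$ in $\{r\le|\lambda|<r_0\}$ and of zeros. Put $B'=B_1\oplus B_2'$. By Proposition~\ref{prop:analytic}, it suffices to find, for all large $N$, some $X\in\KK_N$ with
\begin{equation}\label{eq:goal}
 I-zB-X(z)-\Sigma_X(z)\ \sim\ I-zB'\qquad\text{on }|z|\le1/r .
\end{equation}

Write $t_N(Y)=\sum_{j=1}^{N-1}Y^j/j$ and define
\[
 H(z)=I\oplus e^{-t_N(zB_2)}e^{t_N(zB_2')},\qquad X^*(z)=I-zB-H(z)(I-zB').
\]
Both functions are entire and real, and $H(z)$ is invertible for all $z$. For a matrix $Y$ of spectral radius less than one, $e^{t_N(Y)}(I-Y)=\exp(-\sum_{j\ge N}Y^j/j)$. Applying this to $zB_2$ and $zB_2'$, we see that $X^*=O(z^N)$ at zero, and that $X^*\to0$ uniformly on $|z|\le1/r_0$ as $N\to\infty$. Fix $N$ so large that $\|X^*\|\le1/3$ on this disc and $\|\Sigma_X\|\le1/3$ on $|z|\le1/r'$ for all $X\in\KK_N$.

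We would like to solve $X=X^*-\Sigma_X$, but $X$ has to be a polynomial. Let $\varpi(z)=\det(I-zB')$; its zeros lie in $|z|\le1/r$. For $M\ge N$ and $\Phi$ holomorphic on $|z|\le1/r'$, let $\II\Phi$ be the Hermite interpolation polynomial of $\Phi$ at the zeros of $z^M\varpi(z)$. It has degree less than $M+\deg\varpi$, and
\begin{equation}\label{eq:hermite}
 \Phi-\II\Phi=\varpi\,\Psi,\qquad
 \Psi(z)=\frac{z^M}{2\pi i}\oint_{|\zeta|=1/r'}\frac{\Phi(\zeta)\,d\zeta}{\zeta^M\varpi(\zeta)(\zeta-z)} .
\end{equation}
Take $\Phi=X^*-\Sigma_X$. On $|\zeta|=1/r'$ this is bounded independently of $X$ and $M$. So $\|\Psi\|\le C_N(r'/r)^M$ on $|z|\le1/r$.

The polynomial $\II\Phi$ is real and $O(z^N)$ at zero. For large $M$ its norm is at most $1$ on $|z|\le1/r_0$. Thus $X\mapsto\II(X^*-\Sigma_X)$ maps the compact convex set $\{X\in\KK_N:\deg X<M+\deg\varpi\}$ into itself. It is continuous by Lemma~\ref{lemma:reduce} and dominated convergence in (\ref{eq:hermite}). By Brouwer's theorem it has a fixed point $X$. For this $X$,
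\[
 I-zB-X-\Sigma_X=H\,(I-zB')+\varpi\Psi=\bigl(H+\Psi\operatorname{adj}(I-zB')\bigr)(I-zB').
\]
Since $H$ does not depend on $M$, the first factor is invertible on $|z|\le1/r$ once $M$ is large. This proves (\ref{eq:goal}).
\end{proofof}

\section{Proof of Theorem~\ref{theo:flex}}
\label{sec:flex}

Choose $a,b$ with $1<a<|T'|<b$. Both $\Lambda$ and $\Res(T)$ have only finitely many eigenvalues outside each disc centred at zero. So they coincide in $\{|\lambda|\ge r_0\}$ for some $r_0<\rho_s(T)$. Choose $\delta\in(0,1)$ with $r_0b^{(1+s)\delta}<\rho_s(T)$. By Lemma~\ref{lemma:rho}, this inequality and the bounds on the derivative persist in a $C^1$-neighbourhood of $T$. We keep all maps inside this neighbourhood.

By Proposition~\ref{prop:analytic}, we may replace $T$ by a nearby real-analytic map with the same spectrum in $\{|\lambda|\ge r_0\}$. We then apply Proposition~\ref{prop:step} successively, passing from the radius $r_0a^{-j\delta/2}$ to the radius $r_0a^{-(j+1)\delta/2}$. After finitely many steps, each as small in $C^{1+s}$ as we wish, the radius is below $r$. This proves a).

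For b) we construct maps $T_0=T,T_1,T_2,\dots$ such that $\Res(T_j)$ coincides with $\Lambda$ in $\{|\lambda|\ge\rho_{s+j}(T_j)\}$. Given $T_j$, apply a) with $s+j$ in place of $s$ and with $r=b^{-(s+j+1)}$. This gives a map $T_{j+1}$ with $\|T_{j+1}-T_j\|_{C^{1+s+j}}$ as small as we wish. It has the required property because $\rho_{s+j+1}(T_{j+1})\ge r$. If the steps decrease fast enough, the $T_j$ converge in $C^\infty$ to a map $T_\infty$ in the prescribed neighbourhood. As $\rho_{s+j}(T_j)\le a^{-(s+j)}\to0$, Lemma~\ref{lemma:stable} shows that $T_\infty$ has exactly the eigenvalues of $\Lambda$, with the right algebraic multiplicities.

It remains to check the Jordan blocks at an eigenvalue $\lambda$. They are determined by the ranks of $(P-\lambda)^i\Pi_\lambda$, where $\Pi_\lambda$ is the spectral projector for a small disc around $\lambda$. By Lemma~\ref{lemma:stable}, these ranks are lower semicontinuous in the $C^{1+s+j}$ topology as soon as $|\lambda|>\rho_{s+j}$. Semicontinuity at $T_\infty$ shows that its ranks are at most those prescribed by $\Lambda$. On the other hand, each $T_j$ has a $C^{1+s+j}$-neighbourhood in which none of the finitely many non-zero ranks with $|\lambda|>\rho_{s+j}(T_j)$ can drop. We choose the later steps so small that $T_\infty$ lies in this neighbourhood. Then all the ranks are the prescribed ones, and $\Res(T_\infty)=\Lambda$.\qed

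\end{document}
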